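\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\mer}{\textsc{Minimum Envy-Ratio}}
\newcommand{\mma}{\textsc{Max-Min Allocation}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Oh}{\mathcal{O}}

\title{Beyond Identical Valuations:\\ The Approximability of Minimum Envy-Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \mer\ problem, $m$ indivisible items must be divided among $n$ agents with additive valuations so as to minimize the largest factor by which an agent prefers another bundle to their own. Lipton, Markakis, Mossel and Saberi (EC 2004) gave an approximation scheme for identical valuations and left the general case open. We show that the general problem is NP-hard to approximate within $n^{1/2-\varepsilon}$, and even within $m^{1/2-\varepsilon}$. Previously, only hardness for a small constant factor was known.

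We then show that $1/2$ is the correct exponent, by giving a randomized polynomial-time $\Oh(n^{1/2+\varepsilon})$-approximation algorithm for every fixed $\varepsilon>0$. The algorithm rests on a structural theorem that is tight up to a constant factor: if all agents can simultaneously receive bundles worth at least their favorite item, then there is an allocation of envy-ratio $\Oh(\sqrt n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Envy-freeness is one of the oldest and most widely studied criteria in fair division. It requires that no agent prefer the share of another agent to their own. When the items are \emph{indivisible}, as in the division of an estate or of equipment among teams, this is often impossible. Much of the literature responds with relaxations that can be met on every instance, such as envy-freeness up to one item (see the survey~\cite{survey}). Such a guarantee says little about how close an allocation comes to the best one for the instance at hand. For example, an allocation can be envy-free up to one item and give some agent nothing of value, even though an envy-free allocation exists.

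It is therefore natural to treat envy as an objective to be minimized. Lipton, Markakis, Mossel and Saberi~\cite{lmms} took this approach in the paper that also introduced the envy-cycle algorithm. They observed that the minimum \emph{additive} envy cannot be approximated within any factor unless $\mathrm{P}=\mathrm{NP}$, since it is hard to decide whether it is zero. They then turned to the \emph{envy-ratio}: the least $\rho\geq 1$ such that no agent values any bundle at more than $\rho$ times their own. This measure does not depend on the units in which the agents report their values. We call the problem of minimizing it \mer.

Lipton et al.\ gave a polynomial-time approximation scheme for agents who share one additive valuation. Nguyen and Rothe~\cite{nr} later gave a fully polynomial-time approximation scheme for a fixed number of agents and an exact algorithm for $m=n$, and showed that the general problem is APX-hard. These results leave open the question raised by Lipton et al.: how well can \mer\ be approximated when there are many agents with different additive valuations?

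\subsection{Our Contribution}

We answer this question by showing that the best approximation factor achievable in polynomial time is $\sqrt n$, up to a factor $n^{\varepsilon}$. Our first result raises the lower bound from a constant to a polynomial. It follows from a direct reduction from \textsc{3-SAT}.

\begin{restatable}{theorem}{Hardness}\label{thm:hardness}
Let $0<\varepsilon<1/2$ be fixed. Unless $\mathrm{P}=\mathrm{NP}$, \mer\ has no polynomial-time $m^{1/2-\varepsilon}$-approximation algorithm, even on instances with $n\leq m$ and values given in unary. In particular, it has no polynomial-time $n^{1/2-\varepsilon}$-approximation algorithm. The same holds for randomized algorithms unless $\mathrm{RP}=\mathrm{NP}$.
\end{restatable}

Our second result is an algorithm with the matching exponent. Its guarantee does not depend on the number of items.

\begin{restatable}{theorem}{Approx}\label{thm:approx}
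For every fixed $\varepsilon>0$, \mer\ has a randomized polynomial-time $\Oh(n^{1/2+\varepsilon})$-approximation algorithm, with values given in binary.
\end{restatable}

The algorithm uses a single lower bound on the optimum. The favorite item of an agent has to go to somebody. So in an allocation of envy-ratio $\rho$, every agent receives at least a $1/\rho$ fraction of the value of their favorite item. Maximizing this fraction is an instance of \mma, also known as the Santa Claus problem. This bound ignores all envy towards bundles with more than one item, and a good max-min allocation may have a very large envy-ratio. Our main technical result is that it can always be repaired.

\begin{restatable}{theorem}{Structure}\label{thm:structure}
There is a deterministic polynomial-time algorithm that takes an instance, a rational number $0<\tau\leq 1$, and pairwise disjoint bundles $O_1,\dots,O_n$ such that every agent $i$ values $O_i$ at least $\tau$ times as much as their favorite item, and outputs an allocation of all items with envy-ratio at most $525\lceil\sqrt n\,\rceil/\tau$.
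\end{restatable}

The factor $\sqrt n$ is necessary, regardless of running time (Observation~\ref{obs:tight}).

Let us sketch the proof for $\tau=1$. A bundle can attract much envy only if it has many items, so we would like to thin out such bundles. The difficulty is that thinning makes the owner poorer, and hence more envious. If one agent loses a factor $\sqrt n$ in value and also faces a bundle worth $\sqrt n$ times their favorite item, then the envy-ratio is $n$. We must ensure that nobody suffers both losses.

We first compute prices for the items, summing to $\Oh(n)$, together with a second bundle $X_i$ for each agent $i$. An agent who keeps a constant fraction of both $O_i$ and $X_i$ values any set of price $\Oh(\sqrt n)$ at only $\Oh(\sqrt n)$ times their own share. We thin each $O_i$ down to this price. Since the total price is $\Oh(n)$, only $\Oh(\sqrt n)$ agents are affected. They are so few that each of them can be given an $\Omega(1/\sqrt n)$ fraction of the bundle they like most, which bounds their envy however poor they are.

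Rounding such a fraction to whole items may cost an agent one item, which for a poor agent can be far too much. We therefore let each affected agent pick one item beforehand. These picks may damage the bundles of other agents, who then get to pick as well. A counting argument shows that this cascade at most doubles our bound on the number of affected agents.

To deduce Theorem~\ref{thm:approx}, we apply the algorithm of Chakrabarty, Chuzhoy and Khanna~\cite{cck} for \mma. In polynomial time it loses a factor $\Oh(m^{\varepsilon})$, and we turn this into $\Oh(n^{\varepsilon})$ by sampling the items.

\subsection{Related Work}

The closest earlier works are those of Lipton et al.~\cite{lmms} and Nguyen and Rothe~\cite{nr}. We are not aware of a published approximation guarantee for the general case of \mer. A factor $\Oh(m)$ is easy to obtain, by first giving each agent one item through a bottleneck matching and then distributing the rest in round-robin fashion. Other ways of measuring the distance to envy-freeness have also been studied as optimization problems. These include the subsidy needed to remove all envy~\cite{ci} and, in house allocation, the number of envious agents~\cite{kms,mms}.

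For \mma, Bez\'akov\'a and Dani~\cite{bd} gave an $(m-n+1)$-approximation and proved NP-hardness for factors below $2$. Bansal and Sviridenko~\cite{bs} introduced the configuration LP for the problem, and Asadpour and Saberi~\cite{as} rounded it to obtain an $\Oh(\sqrt n\log^3 n)$-approximation. The algorithm of Chakrabarty et al.~\cite{cck} achieves $\Oh(m^\varepsilon)$ in polynomial time and a polylogarithmic factor in quasi-polynomial time. Theorem~\ref{thm:hardness} thus shows that \mer\ is substantially harder to approximate than \mma.

Several of our tools are adapted from earlier work. The prices come from a local search for Nash welfare in which each agent has a small endowment, following Garg, Husi\'c, Li, V\'egh and Vondr\'ak~\cite{ghlvv}. Our rounding lemma is a version of the slot technique of Shmoys and Tardos~\cite{st}, and gives the same kind of guarantee as the rounding in~\cite{bd}. The reduction in the number of items combines standard importance sampling with the counting of fractional variables in a basic solution, as used by Lenstra, Shmoys and Tardos~\cite{lst}. We include proofs of the versions we need. Apart from textbook facts, the only result used without proof is that of~\cite{cck}.

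\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$. An \emph{instance} consists of
\begin{itemize}
    \item a set $A=[n]$ of \emph{agents},
    \item a set $G$ of $m\geq 1$ \emph{items}, and
    \item a \emph{valuation} $u_i:G\to\mathbb{Q}_{\geq 0}$ for each $i\in A$.
\end{itemize}
Every function $f$ on the items is extended additively to sets, so that $f(S)=\sum_{g\in S}f(g)$. The maximum of $f$ over the empty set is taken to be $0$. We write $M_i=\max_{g\in G}u_i(g)$ for the value of the favorite item of agent $i$, and call the agent \emph{null} if $M_i=0$.

A \emph{partial allocation} is a tuple $\Pi=(\pi_1,\dots,\pi_n)$ of pairwise disjoint subsets of $G$, called \emph{bundles}. It is an \emph{allocation} if the bundles cover $G$.

\begin{definition}
The \emph{envy-ratio} $\rho(\Pi)$ of an allocation $\Pi$ is the least $\rho\geq 1$ such that $u_i(\pi_j)\leq\rho\cdot u_i(\pi_i)$ for all $i,j\in A$. It is $\infty$ if there is no such $\rho$. \mer\ asks for an allocation of least envy-ratio, and we denote this least value by $\rho^*$.
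\end{definition}

An \emph{$\alpha$-approximation algorithm} returns an allocation $\Pi$ with $\rho(\Pi)\leq\alpha\rho^*$. A randomized algorithm has to meet its guarantee with probability at least $1/2$. This probability can be amplified by repeating the algorithm and keeping the best output.

In the \emph{round-robin} procedure on a set $R$ of items, the agents take turns in a fixed cyclic order, each picking their favorite remaining item of $R$. Every pick of agent $j$, except possibly the first, can be charged to the most recent pick of agent $i$. Hence the resulting bundles $R_1,\dots,R_n$ satisfy
\begin{equation}\label{eq:rr}
    u_i(R_j)\ \leq\ u_i(R_i)+M_i\qquad\text{for all } i,j\in A.
\end{equation}

\mma\ asks for a partial allocation that maximizes $\min_{i\in A}u_i(\pi_i)$. We denote this maximum by $\OPT$.

\begin{proposition}[Chakrabarty, Chuzhoy and Khanna~\cite{cck}]\label{prop:cck}
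For every fixed $\delta>0$ there are a constant $c_\delta\geq 1$ and a randomized polynomial-time algorithm that, given an instance with $m$ items, returns with probability at least $9/10$ a partial allocation in which every agent has value at least $\OPT/(c_\delta m^\delta)$.
\end{proposition}

\section{Hardness of Approximating \mer}\label{sec:hardness}

We reduce from \textsc{3-SAT}. Let $\varphi$ be a formula with $c$ clauses, each consisting of three \emph{occurrences} of literals. A \emph{conflict} is an unordered pair of occurrences of complementary literals. The formula is satisfiable if and only if one can choose an occurrence from each clause without choosing both members of a conflict. We may assume that there is at least one conflict.

\subsection{The Reduction}\label{subsec:reduction}

Let $k$ be a positive integer and let $L=3ck+1$. The instance $\mathcal{I}(\varphi,k)$ has the following items:
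\begin{itemize}
    \item a single item $z$;
    \item for each occurrence $o$, a set $P_o$ of $k$ items, called the \emph{pool} of $o$;
    \item for each conflict $e$ and each $\ell\in[L]$, a \emph{big} item $b_{e,\ell}$ and a \emph{small} item $s_{e,\ell}$.
\end{itemize}
It has the following agents. All values that are not specified are $0$.
\begin{itemize}
    \item An agent $Z$ values $z$ at $1$.
    \item For each clause $C$, a \emph{clause agent}, also denoted $C$, values $z$ at $k^2$ and each item in the three pools of $C$ at $1$.
    \item For each conflict $e$, each $\ell\in[L]$ and each $o\in e$, a \emph{guard} $(e,\ell,o)$ values $s_{e,\ell}$ at $1$, values $b_{e,\ell}$ at $k$, and values each item of $P_o$ at $k$.
\end{itemize}

The item $z$ forces each clause agent to take many items from some pool. The guards of that pool then need their big items, and the guards of two conflicting pools cannot all have them. There are too many guards to compensate them with pool items instead.

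\subsection{Proof of Correctness}

\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, then $\mathcal{I}(\varphi,k)$ has an allocation of envy-ratio at most $2k$.
\end{lemma}
\begin{proof}
Choose an occurrence $o(C)$ from each clause $C$ so that no conflict has both members chosen. Give $z$ to $Z$ and $P_{o(C)}$ to $C$. For each conflict $e$ and each $\ell\in[L]$, give $b_{e,\ell}$ to one of the two corresponding guards and $s_{e,\ell}$ to the other, making sure that $(e,\ell,o)$ gets the big item if $o$ is chosen. Give the remaining $2ck$ pool items to distinct guards. This is possible because there are at least $2L$ guards.

Agent $Z$ envies nobody. A clause agent has value $k$ and values every bundle at most $k^2$. Consider a guard $(e,\ell,o)$, whose own value is at least $1$. The bundle of any guard has at most two items, so it is worth at most $2k$ to $(e,\ell,o)$. The only other bundle that can have positive value is $P_o$, in the case that $o$ is chosen. It is worth $k^2$, and in this case $(e,\ell,o)$ holds a big item and has value at least $k$.
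\end{proof}

\begin{lemma}\label{lem:no}
If $\varphi$ is unsatisfiable, then every allocation of $\mathcal{I}(\varphi,k)$ has envy-ratio at least $k^{3/2}/\sqrt3$.
\end{lemma}
\begin{proof}
Let $\Pi$ be an allocation with finite envy-ratio $\rho$. Then $Z$ receives $z$, since otherwise $Z$ has value $0$ and values some other bundle at $1$. Each clause agent $C$ values the bundle of $Z$ at $k^2$ or more, and therefore holds at least $k^2/\rho$ items from the three pools of $C$. Choose an occurrence $o(C)$ of $C$ with $|\pi_C\cap P_{o(C)}|\geq k^2/(3\rho)$.

Since $\varphi$ is unsatisfiable, some conflict $e$ has both members chosen. There are only $3ck<L$ pool items, so for some $\ell\in[L]$ neither of the two guards corresponding to $(e,\ell)$ receives a pool item. One of these two guards does not receive $b_{e,\ell}$ either, and so has value at most $1$. This guard is $(e,\ell,o(C))$ for some clause $C$, and values $\pi_C$ at $k\cdot k^2/(3\rho)$ or more. Hence $\rho\geq k^3/(3\rho)$, which proves the lemma.
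\end{proof}

The two lemmas yield Theorem~\ref{thm:hardness} once $k$ is a sufficiently large polynomial in $c$.

\Hardness*
\begin{proof}
There are at most $9c^2/2$ conflicts, and $L\leq 4ck$. Thus $\mathcal{I}(\varphi,k)$ satisfies
\[
    n\ \leq\ m\ \leq\ 1+3ck+36c^3k\ \leq\ 40c^3k .
\]
Let $k=(640c^3)^{\lceil 1/(2\varepsilon)\rceil}$. All values are integers of size at most $k^2$, so the instance can be written in unary in polynomial time. Moreover $k^\varepsilon\geq 4(40c^3)^{1/2}$, and so
\[
    m^{1/2-\varepsilon}\ \leq\ (40c^3)^{1/2}\,k^{1/2-\varepsilon}\ \leq\ \sqrt k/4 .
\]
If $\varphi$ is satisfiable, then by Lemma~\ref{lem:yes} an $m^{1/2-\varepsilon}$-approximation algorithm returns an allocation of envy-ratio at most $k^{3/2}/2$. If $\varphi$ is unsatisfiable, then by Lemma~\ref{lem:no} no such allocation exists. Computing the envy-ratio of the output therefore decides \textsc{3-SAT}. For a randomized algorithm, this test has one-sided error.
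\end{proof}

A simpler version of the construction shows that Theorem~\ref{thm:structure} is tight for $\tau=1$.

\begin{observation}\label{obs:tight}
For every $n\geq 4$ there is an instance with $n$ agents that has a partial allocation with $u_i(\pi_i)\geq M_i$ for all $i$, and yet satisfies $\rho^*\geq\sqrt{n-3}$.
\end{observation}
\begin{proof}
Let $k=n-3$. Agent $Z$ values only an item $z$. Agent $C$ values $z$ at $k$, and each of $k$ pool items at $1$. Each of the other $k+1$ agents values one private item and every pool item at $1$. For the first assertion, give $z$ to $Z$, the pool to $C$, and each private item to its agent.

In an allocation of finite envy-ratio $\rho$, agent $Z$ receives $z$, so $C$ receives at least $k/\rho$ pool items. One of the other $k+1$ agents receives no pool item and has value at most $1$. Hence $\rho\geq k/\rho$.
\end{proof}

\section{Approximation Algorithm for \mer}\label{sec:algo}

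We start with the subroutine for \mma. Its proof is independent of the rest of the argument and is given at the end of the section.

\begin{restatable}{lemma}{MaxMin}\label{lem:maxmin}
For every fixed $\varepsilon>0$, \mma\ has a randomized polynomial-time $\Oh(n^\varepsilon)$-approximation algorithm.
\end{restatable}

Next we give two tools for the proof of Theorem~\ref{thm:structure}. The first lets several agents share overlapping sets of items, at a cost of one item each.

\begin{definition}
A \emph{request} is a triple $(S,w,q)$, where $S\subseteq G$, $w$ is a valuation, and $q$ is a positive integer. A list of requests is \emph{feasible} if, for every item $g$, the sum of $1/q$ over the requests $(S,w,q)$ with $g\in S$ is at most $1$.
\end{definition}

\begin{lemma}\label{lem:rounding}
Given a feasible list of requests, one can compute in polynomial time pairwise disjoint sets, one set $\widehat S\subseteq S$ for each request $(S,w,q)$, such that
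\[
    w(S)\ \leq\ q\cdot\Big(w(\widehat S)+\max_{g\in S}w(g)\Big).
\]
\end{lemma}
\begin{proof}
For each request, sort $S$ by non-increasing $w$ and cut it into consecutive blocks of $q$ items. The last block may be smaller, and we call a block \emph{full} if it has exactly $q$ items. Join each full block to each of its items by an edge of weight $1/q$. In the resulting bipartite graph, every full block has total weight $1$, and by feasibility every item has total weight at most $1$. Hall's condition follows, so we can compute a matching that assigns to each full block a distinct item of that block.

Let $\widehat S$ consist of the items assigned to the full blocks of the request. The first block is worth at most $q\max_{g\in S}w(g)$. Every later block is preceded by a full block, and is worth at most $q$ times the item assigned to that block. Summing over the blocks proves the inequality.
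\end{proof}

The second tool provides the prices.

\begin{lemma}\label{lem:prices}
Let $F\subseteq G$, and let $w_1,\dots,w_n$ be valuations that give every item a value in $[0,1]$. One can compute in polynomial time a partition $X_1,\dots,X_n$ of $F$, possibly with empty parts, and prices $p:F\to[0,1]$ such that for every agent $i$,
\begin{itemize}
    \item[(a)] $p(X_i)\leq 3$, and
    \item[(b)] $w_i(S)\leq\big(1+w_i(X_i)\big)\cdot p(S)$ for every $S\subseteq F$.
\end{itemize}
In particular, $p(F)\leq 3n$.
\end{lemma}
\begin{proof}
Start from any partition, and write $\mu_i=1+w_i(X_i)$ for the current one. As long as there are agents $i,j$ and an item $g\in X_j$ with
\[
    \frac{w_i(g)}{\mu_i}\ >\ \frac{2w_j(g)}{\mu_j}+\frac1m,
\]
move $g$ from $X_j$ to $X_i$. Note that $i\neq j$. Let $a=w_j(g)/\mu_j$. We have $a\leq 1/2$, because $\mu_j\geq 1+w_j(g)\geq 2w_j(g)$. The move multiplies the product $\mu_1\cdots\mu_n$ by more than
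\[
    \Big(1+2a+\frac1m\Big)(1-a)\ =\ 1+a(1-2a)+\frac{1-a}{m}\ \geq\ 1+\frac1{2m}.
\]
The product always lies between $1$ and $(m+1)^n$, so there are $\Oh(nm\log(m+1))$ moves.

At termination, set $p(g)=\max_{i\in A}w_i(g)/\mu_i$. Then $p(g)\leq 1$ and (b) holds. For $g\in X_j$ the stopping condition gives $p(g)\leq 2w_j(g)/\mu_j+1/m$, and summing over $X_j$ gives (a).
\end{proof}

We can now prove the structural theorem.

\Structure*
\begin{proof}
If all agents are null, any allocation will do. Otherwise we give the null agents empty bundles and remove them, as they neither envy nor are envied. So assume that $M_i>0$ for all $i$, and define
\[
    w_i(g)=\min\Big\{1,\ \frac{u_i(g)}{\tau M_i}\Big\}.
\]
We have $w_i(O_i)\geq 1$, because either some item of $O_i$ has $w_i$-value $1$, or $w_i(O_i)=u_i(O_i)/(\tau M_i)$. Also $\tau M_iw_i(g)\leq u_i(g)\leq M_iw_i(g)$ for every item $g$. Hence an allocation of envy-ratio $\rho$ for the valuations $w_i$ has envy-ratio at most $\rho/\tau$ for the valuations $u_i$. Let $s=\lceil\sqrt n\,\rceil$. It suffices to achieve envy-ratio $525s$ for the valuations $w_i$, and all values below refer to these.

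\medskip
\noindent\textit{Algorithm:}
\begin{enumerate}
    \item \emph{Reserve one item per agent.} Let $h_i$ be an item of $O_i$ that maximizes $w_i$, and let $F=G\setminus\{h_1,\dots,h_n\}$.

    \item \emph{Compute prices.} Apply Lemma~\ref{lem:prices} to $F$, obtaining $X_1,\dots,X_n$ and $p$. Call agent $i$ \emph{expensive} if $p(O_i\setminus\{h_i\})>s$.

    \item \emph{Let the affected agents pick.} Start with $Q=\emptyset$ and $D=\emptyset$. While some agent $i\notin Q$ is expensive or satisfies $|D\cap(O_i\cup X_i)|\geq 4$, add $i$ to $Q$, let $i$ pick their favorite item of $F\setminus D$ if this set is non-empty, and add the picked item to $D$. From now on, $Q$ and $D$ denote the final sets. Let $D_i$ be the set containing the item picked by $i$, or the empty set if $i$ picked nothing.

    \item \emph{Thin the bundles.} For each agent $i$, split $O_i\setminus(\{h_i\}\cup D)$ into \emph{pieces}, by adding its items one at a time to the current piece and closing the piece as soon as its price exceeds $s$. Let $K_i$ be a piece that maximizes $w_i$, or the empty set if there are no items. Let $X_i'=X_i\setminus D$. We call $K_1,\dots,K_n,X_1',\dots,X_n'$ the \emph{base sets}. For each agent $i$, let $Y_i$ be a base set that maximizes $w_i$.

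    \item \emph{Share the base sets.} Apply Lemma~\ref{lem:rounding} to the requests $(K_i,w_i,3)$ and $(X_i',w_i,3)$ for $i\in A$, together with $(Y_i,w_i,18s)$ for $i\in Q$. Denote the resulting sets by $\widehat K_i$, $\widehat X_i$ and $\widehat Y_i$, and let $\widehat Y_i=\emptyset$ for $i\notin Q$. Set
    \[
        B_i=\{h_i\}\cup D_i\cup\widehat K_i\cup\widehat X_i\cup\widehat Y_i .
    \]

    \item \emph{Allocate the rest.} Divide $G\setminus\bigcup_iB_i$ by round-robin into $R_1,\dots,R_n$, and output the bundles $\pi_i=B_i\cup R_i$.
\end{enumerate}

We first show that Step~3 stops early.

\begin{claim}\label{claim:Q}
$|D|\leq|Q|\leq 6s$.
\end{claim}
\begin{proof}
Each agent of $Q$ picks at most one item, so $|D|\leq|Q|$. The sets $O_i\setminus\{h_i\}$ are disjoint subsets of $F$, and $p(F)\leq 3n\leq 3s^2$. Hence at most $3s$ agents are expensive. Every other agent $i\in Q$ has at least four items of $D$ in $O_i\cup X_i$. An item lies in $O_i\cup X_i$ for at most two agents $i$, so there are at most $2|D|/4\leq|Q|/2$ such agents. Thus $|Q|\leq 3s+|Q|/2$.
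\end{proof}

An item lies in at most one set $K_i$ and at most one set $X_i'$. By Claim~\ref{claim:Q}, the requests of Step~5 that contain it have total weight at most $\frac13+\frac13+\frac{6s}{18s}=1$. So the list is feasible. All base sets are contained in $F\setminus D$, and hence the sets $B_i$ are pairwise disjoint. The algorithm therefore outputs an allocation, and it runs in polynomial time.

Fix an agent $i$ and write $b=w_i(B_i)$. Since $K_i\subseteq O_i$, no item of $K_i$ is worth more to $i$ than $h_i$. Lemma~\ref{lem:rounding} then gives
\begin{equation}\label{eq:K}
    w_i(K_i)\ \leq\ 3\big(w_i(\widehat K_i)+w_i(h_i)\big)\ \leq\ 3b .
\end{equation}
The next claim bounds the envy of agent $i$ towards single items.

\begin{claim}\label{claim:floor}
We have $1\leq 19sb$. If $i\notin Q$, then $1\leq 7b$.
\end{claim}
\begin{proof}
The set $O_i$ consists of $h_i$, the items of $O_i\cap D$, and the pieces formed in Step~4. Each of its items is worth at most $w_i(h_i)\leq b$.

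All pieces but the last have price more than $s$, so there are at most $3n/s+1\leq 4s$ pieces. By Claim~\ref{claim:Q} and~\eqref{eq:K},
\[
    1\ \leq\ w_i(O_i)\ \leq\ (1+6s)\,b+4s\cdot w_i(K_i)\ \leq\ 19sb .
\]
If $i\notin Q$, then $|O_i\cap D|\leq 3$. Moreover $i$ is not expensive, so there is at most one piece. In this case $1\leq w_i(O_i)\leq 4b+w_i(K_i)\leq 7b$.
\end{proof}

The last claim bounds the envy of agent $i$ towards the base sets.

\begin{claim}\label{claim:base}
Every base set is worth at most $156sb$ to agent $i$.
\end{claim}
\begin{proof}
It suffices to bound $w_i(Y_i)$, and we may assume that $Y_i\neq\emptyset$.

Suppose first that $i\in Q$. Every item of $Y_i\subseteq F\setminus D$ was available when $i$ joined $Q$, so $\max_{g\in Y_i}w_i(g)\leq w_i(D_i)$. By Lemma~\ref{lem:rounding},
\[
    w_i(Y_i)\ \leq\ 18s\big(w_i(\widehat Y_i)+w_i(D_i)\big)\ \leq\ 18sb .
\]

Now suppose that $i\notin Q$. Then $|X_i\cap D|\leq 3$. Every item is worth at most $1$, so Lemma~\ref{lem:rounding} and Claim~\ref{claim:floor} give
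\[
    1+w_i(X_i)\ \leq\ 4+w_i(X_i')\ \leq\ 4+3\big(w_i(\widehat X_i)+1\big)\ \leq\ 7+3b\ \leq\ 52b .
\]
Each set $K_j$ has price at most $s+1$, since no item costs more than $1$. Each set $X_j'$ has price at most $3$. Hence $p(Y_i)\leq 3s$, and Lemma~\ref{lem:prices}(b) yields $w_i(Y_i)\leq 52b\cdot 3s=156sb$.
\end{proof}

For any agent $j$, the set $B_j$ is contained in the union of two single items and three base sets. By~\eqref{eq:rr} applied to the valuations $w_1,\dots,w_n$, we also have $w_i(R_j)\leq w_i(R_i)+1$. Claims~\ref{claim:floor} and~\ref{claim:base} now give
\[
    w_i(\pi_j)\ \leq\ 3+3\cdot156sb+w_i(R_i)\ \leq\ (57+468)\,sb+w_i(R_i)\ \leq\ 525s\cdot w_i(\pi_i).
\]
As $i$ and $j$ were arbitrary, this proves Theorem~\ref{thm:structure}.
\end{proof}

Theorem~\ref{thm:approx} follows by combining Theorem~\ref{thm:structure} with Lemma~\ref{lem:maxmin}.

\Approx*
\begin{proof}
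We may assume that some agent is not null.

\medskip
\noindent\textit{Algorithm:} Run the algorithm of Lemma~\ref{lem:maxmin} on the non-null agents with the valuations $u_i/M_i$. Let $O_i$ be the bundle returned for agent $i$, with $O_i=\emptyset$ for null agents. Let $\tau$ be the minimum of $1$ and the numbers $u_i(O_i)/M_i$ over all non-null agents $i$. If $\tau=0$, output any allocation. Otherwise output the allocation given by Theorem~\ref{thm:structure}.

\medskip
If $\rho^*=\infty$, then every allocation is optimal. Otherwise let $\Pi^*$ be an optimal allocation. The favorite item of a non-null agent $i$ lies in some bundle $\pi_j^*$, so
\[
    M_i\ \leq\ u_i(\pi_j^*)\ \leq\ \rho^*u_i(\pi_i^*).
\]
The max-min instance therefore has $\OPT\geq 1/\rho^*$. Let $\gamma=\Oh(n^\varepsilon)$, with $\gamma\geq1$, be the approximation factor of Lemma~\ref{lem:maxmin}. With probability at least $1/2$ we have $\tau\geq 1/(\gamma\rho^*)$. In that event the output has envy-ratio at most $525\lceil\sqrt n\,\rceil\gamma\rho^*=\Oh(n^{1/2+\varepsilon})\cdot\rho^*$.
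\end{proof}

It remains to prove Lemma~\ref{lem:maxmin}. We replace the items by a weighted sample of size polynomial in $n$. The solution found on the sample tells us which agents should be served by items of small value, and we serve those agents through a linear program on the original items.

\MaxMin*
\begin{proof}
Assume that $\OPT>0$, as otherwise any output will do. In an optimal solution, consider an agent of value exactly $\OPT$, and let $x$ be the value of their best item. Then $x\leq\OPT\leq mx$. So one of the polynomially many positive numbers $T=2^au_i(g)$, with $a$ an integer and $0\leq a\leq\log_2m$, satisfies $\OPT/2<T\leq\OPT$. We run the procedure below for each of them, discard any run in which a step cannot be carried out, and return the best result. We analyze the run for this value of $T$.

Let $w_i(g)=\min\{1,u_i(g)/T\}$. There are pairwise disjoint bundles $O_i$ with $w_i(O_i)\geq 1$ for all $i$, which we fix for the analysis. Let $\delta=\min\{\varepsilon,1\}/4$, and let $c=c_\delta$ be the constant of Proposition~\ref{prop:cck}. Fix an integer $K\geq 40$ with $2c(80K)^{1/4}\leq K/48$, and set
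\[
    L=Kn^2,\qquad \beta=\frac1{4\alpha},
\]
where $\alpha$ is an integer between $c(80Ln^2)^\delta$ and $2c(80Ln^2)^\delta$. Then $\alpha=\Oh(n^\varepsilon)$. Also $\alpha\leq 2c(80K)^{1/4}n\leq L/(48n)$, which means that
\begin{equation}\label{eq:beta}
    3n/L\ \leq\ \beta/4 .
\end{equation}
Call agent $i$ \emph{rich} if $w_i(G)\geq 4n$, and let $P$ be the set of the other agents. We first serve $P$, skipping this part if $P$ is empty.

\medskip
\noindent\textit{Sampling.} For now, ignore the items that are worthless to all agents of $P$. For every other item $g$, let $q_g$ be the least number in $\{1,\frac12,\frac14,\dots\}$ that is at least $\min\{1,L\sum_{i\in P}w_i(g)\}$. Call $g$ \emph{heavy} if $q_g=1$, and \emph{light} otherwise. Every light item satisfies
\begin{equation}\label{eq:light}
    w_i(g)\ \leq\ w_i(g)/q_g\ \leq\ 1/L\qquad\text{for all }i\in P .
\end{equation}
Sample each item $g$ independently with probability $q_g$. For $i\in P$, let $\widetilde w_i(g)=w_i(g)/q_g$ if $g$ is sampled, and $\widetilde w_i(g)=0$ otherwise.

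For a non-empty set $S\subseteq P$, let $z_S$ be the optimum of the following linear program, in which $g$ ranges over all light items, sampled or not:
\begin{equation}\label{eq:lp}
    \max\Big\{z\ :\ \sum_g w_i(g)x_{ig}\geq z\ \text{ for } i\in S,\quad \sum_{i\in S}x_{ig}=1\ \text{ for each } g,\quad x,z\geq 0\Big\}.
\end{equation}
By the minimax theorem, there is a probability vector $y^S$ on $S$ with $z_S=\sum_{g\text{ light}}\max_{i\in S}y_i^Sw_i(g)$. Fix such a vector, independently of the sample, and define
\[
    Z_S=\sum_{g\text{ light}}\ \max_{i\in S}\,y_i^S\,\widetilde w_i(g).
\]
The vectors $y^S$ are used only in the analysis.

\begin{claim}\label{claim:sample}
With probability at least $7/10$, all of the following hold:
\begin{itemize}
    \item[(i)] at most $80Ln^2$ items are sampled;
    \item[(ii)] $\widetilde w_i(O_i)\geq 1/2$ for every $i\in P$;
    \item[(iii)] $Z_S\leq 2z_S+4n/L$ for every non-empty $S\subseteq P$.
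\end{itemize}
\end{claim}
\begin{proof}
We show that each statement fails with probability at most $1/10$.

The expected number of sampled items is $\sum_gq_g\leq 2L\sum_{i\in P}w_i(G)\leq 8Ln^2$. Markov's inequality gives the bound for (i).

The variable $\widetilde w_i(O_i)$ has mean $\nu=w_i(O_i)\geq 1$. Only light items contribute to its variance, which by~\eqref{eq:light} is at most $\nu/L$. By Chebyshev's inequality, it is below $\nu/2$ with probability at most $4/L$. So (ii) fails with probability at most $4n/L\leq 1/10$.

By~\eqref{eq:light}, $LZ_S$ is a sum of independent variables in $[0,1]$, and its mean is $Lz_S$. Since $e^t\leq 1+2t$ on $[0,1]$, we get $\mathbb{E}[e^{LZ_S}]\leq e^{2Lz_S}$. By Markov's inequality, $LZ_S>2Lz_S+4n$ has probability at most $e^{-4n}$. So (iii) fails with probability at most $2^ne^{-4n}\leq 1/10$.
\end{proof}

\noindent\textit{Serving $P$.} Run the algorithm of Proposition~\ref{prop:cck} on the agents $P$ and the sampled items, with the valuations $\widetilde w_i$. With probability at least $6/10$, statements (i)--(iii) hold and this algorithm succeeds. Assume that this happens. By (i) and (ii), each $i\in P$ obtains a bundle of $\widetilde w_i$-value at least $1/(2\alpha)=2\beta$.

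Let $S$ be the set of agents in $P$ for whom the heavy items of this bundle are worth less than $\beta$. The agents of $P\setminus S$ keep only their heavy items, on which $\widetilde w_i=w_i$.

Suppose that $S\neq\emptyset$. The agents of $S$ have obtained disjoint sets of light items, each of $\widetilde w_i$-value at least $\beta$. Averaging these values with the weights $y^S$ shows that $Z_S\geq\beta$. By (iii), $z_S\geq\beta/2-2n/L$. Compute a basic optimal solution of~\eqref{eq:lp}. Its number of non-zero variables is at most $|S|$ plus the number of light items. Each light item needs at least one non-zero variable, so at most $n$ items are split between several agents. Give each $i\in S$ the items with $x_{ig}=1$. By~\eqref{eq:light} and~\eqref{eq:beta}, these are worth at least
\[
    z_S-n/L\ \geq\ \beta/2-3n/L\ \geq\ \beta/4 .
\]
We now have pairwise disjoint bundles $B_i$ with $w_i(B_i)\geq\beta/4$ for all $i\in P$.

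\medskip
\noindent\textit{Serving the rich agents.} For $i\in P$, let $h_i$ be an item of $B_i$ that maximizes $w_i$, and let $H=\{h_i:i\in P\}$. Apply Lemma~\ref{lem:rounding} to the requests $(B_i\setminus\{h_i\},w_i,2)$ for $i\in P$ and $(G\setminus H,w_i,2n)$ for rich agents $i$. This list is feasible, since each kind of request contributes at most $1/2$ to any item. Every agent $i$ receives the set $\widehat S_i$ resulting from their request, and agents of $P$ also receive $h_i$.

For $i\in P$ we have $\beta/4\leq w_i(B_i)\leq 2w_i(\widehat S_i)+3w_i(h_i)$, so $i$ has value at least $\beta/12$. For a rich agent we have $3n\leq w_i(G\setminus H)\leq 2n(w_i(\widehat S_i)+1)$, so $i$ has value at least $1/2\geq\beta/12$. Since $u_i\geq Tw_i$, every agent has $u_i$-value at least $T\beta/12\geq\OPT/(96\alpha)$. All steps run in polynomial time, and the lemma follows.
\end{proof}

\section{Concluding Remarks and Discussion}

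We have shown that, for additive valuations, \mer\ can be approximated within $\Oh(n^{1/2+\varepsilon})$ in randomized polynomial time, and that the exponent $1/2$ cannot be lowered unless $\mathrm{RP}=\mathrm{NP}$. We did not try to optimize the constants.

Both the randomness and the factor $n^\varepsilon$ in our algorithm come only from the subroutine for \mma. With the quasi-polynomial-time algorithm of~\cite{cck} in its place, Theorem~\ref{thm:structure} gives the factor $\sqrt n\,(\log m)^{\Oh(1)}$. A recent preprint~\cite{barriers} rules out polylogarithmic approximations for \mma\ in polynomial time, under an exponential-time hypothesis. A polynomial-time $\Oh(\sqrt n)$-approximation for \mer, if one exists, is therefore unlikely to come from a better subroutine alone.

The hard instances of Section~\ref{sec:hardness} have a large optimum even when the formula is satisfiable. Our lower bound thus does not apply to instances that are promised to have an envy-free allocation. It would be interesting to know whether, for such instances, an allocation of envy-ratio $\Oh(n^\varepsilon)$ can be found in polynomial time.

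\end{document}
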